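\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\HH}{\mathscr H}
\newcommand{\Aff}{\mathscr A}
\newcommand{\DD}{\mathscr D}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Sym}{\mathfrak S}
\DeclareMathOperator{\Mat}{Mat}

\title{A short proof of the Dipper--Mathas\\ Morita equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Morita equivalence theorem of Dipper and
Mathas for Ariki--Koike algebras, over any commutative ring and under the
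original hypothesis on the parameters. The proof shows that the algebra is
isomorphic to a direct sum of matrix algebras over tensor products of
smaller Ariki--Koike algebras. From the theory of these algebras it
assumes only the basis theorem of Ariki and Koike.
\end{abstract}

\section{Introduction}

Fix a commutative ring $R$, a unit $q\in R$, a list $\Q=(Q_1,\dots,Q_r)$
of arbitrary elements of $R$ and an integer $n\ge1$. These data determine
the \textsf{Ariki--Koike algebra} $\HH=\HH_{q,\Q}(n)$, which is presented
as a unital $R$--algebra by generators $T_0,\dots,T_{n-1}$ and relations
\begin{align*}
 (T_0-Q_1)\cdots(T_0-Q_r)&=0,\\
 T_0T_1T_0T_1&=T_1T_0T_1T_0,\\
 T_i^2&=(q-1)T_i+q&&(i\ge1),\\
 T_iT_{i+1}T_i&=T_{i+1}T_iT_{i+1}&&(i\ge1),\\
 T_iT_j&=T_jT_i&&(|i-j|>1).
\end{align*}
By convention $\HH_{q,\Q}(0)=R$.

Let $\Pi$ be a partition of the list $\Q$ into sublists
$\Q_1,\dots,\Q_\kappa$. Throughout, a \textsf{composition} is a tuple
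$\nu=(\nu_1,\dots,\nu_\kappa)$ of non--negative integers with sum $n$. For
each composition put
\[
 \HH_\nu=\HH_{q,\Q_1}(\nu_1)\otimes\dots\otimes
         \HH_{q,\Q_\kappa}(\nu_\kappa)
 \qquad\text{and}\qquad
 N_\nu=\frac{n!}{\nu_1!\cdots\nu_\kappa!}.
\]
Our subject is the following theorem, which is the standard means of
reducing questions about $\HH$ to the case where the parameters lie in a
single $q$--orbit.

\begin{Theorem}[{Dipper--Mathas \cite[Theorem 1.1]{DM}}]\label{morita}
If
\[
 f_\Pi(q,\Q)=\prod_{1\le\alpha<\beta\le\kappa}\
    \prod_{Q\in\Q_\alpha,\ Q'\in\Q_\beta}\ \prod_{|a|<n}(q^aQ-Q')
\]
is a unit of $R$, then the algebras $\HH$ and $\bigoplus_\nu\HH_\nu$ are
Morita equivalent. Here $\nu$ runs over all compositions.
\end{Theorem}

A ring is Morita equivalent to each of its full matrix rings, so
Theorem~\ref{morita} follows from the sharper statement below. This is
what we prove.

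\begin{Theorem}\label{matrix}
If $f_\Pi(q,\Q)$ is a unit of $R$, then there is an isomorphism of
$R$--algebras
\[
 \HH\cong\bigoplus_\nu\Mat_{N_\nu}(\HH_\nu).
\]
\end{Theorem}

When every $\Q_\alpha$ has one entry, Theorem~\ref{morita} is due to Du
and Rui~\cite{DR}, following Dipper and James~\cite{DJ} for $r=2$. Dipper
and Mathas treat the general case by constructing a progenerator from
right ideals of $\HH$. Their argument uses the cellular and semistandard
bases of~\cite{DJM}, Specht filtrations and a criterion for Specht modules
to lie in different blocks. Hu and Mathas~\cite{HM} later interpreted this
equivalence as induction from a subalgebra of $\HH$.

Two other proofs are known to us, both for fields. Hu and Zhou~\cite{HZ}
work over an algebraically closed field, and deduce the theorem from an
equivalence between blocks of finite dimensional modules for the affine
Hecke algebra and for a parabolic subalgebra. Rostam~\cite[\S3.4]{Ro2}
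obtains an isomorphism as in Theorem~\ref{matrix} when the $\Q_\alpha$ lie
in distinct $q$--orbits. He combines an extension of the
Brundan--Kleshchev isomorphism~\cite{BK} with his decomposition of the
quiver Hecke algebra of a disconnected quiver \cite[Theorem~6.30]{Ro1};
see also~\cite{PR}. These two proofs are the closest to ours: we share
the use of the affine Hecke algebra with the first and the matrix form of
the result with the second.

The tools used here are classical. Intertwiners appear in Rogawski's
work~\cite{Rog}, and using them to pass to matrices over a smaller Hecke
algebra is the idea of Lusztig's first reduction theorem~\cite[\S8]{Lu}.
Separating basis vectors by polynomials in Jucys--Murphy elements goes
back to Murphy~\cite{Mu}. Constructing enough modules and then counting
dimensions is how Ariki and Koike~\cite{AK} treat the generic algebra. The
simplification comes from letting eigenvalues lie in the algebra $\HH_\nu$
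instead of in a field. The Jucys--Murphy elements then act by diagonal
matrices even when $\HH$ is not semisimple, and the method of the
semisimple case works over any ring. No cellular bases, blocks, Mackey
formula or quiver Hecke algebras are needed. We do not reprove the further
results of~\cite{DM} on Specht modules and cyclotomic $q$--Schur algebras.

In outline, we induce the regular $\HH_\nu$--module to the affine Hecke
algebra. Section~2 contains the necessary preliminaries. In section~3 we
show that the induced module $V_\nu$ has an $\HH_\nu$--basis of
eigenvectors, each of which generates it, and that polynomials can tell
these eigenvectors apart. In section~4 we deduce that $\HH$ maps onto
$\bigoplus_\nu\Mat_{N_\nu}(\HH_\nu)$. Both algebras are free of rank
$r^nn!$, so the map is an isomorphism.

\section{The affine Hecke algebra}

Nothing is assumed about $f_\Pi(q,\Q)$ in this section, so its results
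hold for every Ariki--Koike algebra.

The symmetric group $\Sym_n$ acts on the right and is generated by the
transpositions $s_i=(i,i+1)$. If $w=s_{i_1}\cdots s_{i_l}$ is a reduced
expression, put $\ell(w)=l$ and $T_w=T_{i_1}\cdots T_{i_l}$.

Because the $Q_j$ need not be units we use the polynomial form of the
\textsf{affine Hecke algebra}. This is the $R$--algebra $\Aff=\Aff(n)$
with generators $T_1,\dots,T_{n-1}$ and $X_1,\dots,X_n$, subject to those
relations of $\HH$ which do not involve $T_0$ and to
\begin{equation}\label{relations}
 X_jX_k=X_kX_j,\qquad T_iX_iT_i=qX_{i+1},\qquad
 T_iX_k=X_kT_i\quad(k\ne i,i+1).
\end{equation}
The \textsf{Jucys--Murphy elements} of $\HH$ are $L_1=T_0$ and
$L_{i+1}=q^{-1}T_iL_iT_i$, for $1\le i<n$. We quote one result.

\begin{Theorem}[{Ariki--Koike \cite[3.3 and 3.10]{AK}}]\label{basis}
The relations \eqref{relations} hold in $\HH$ with $L_k$ in place of
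$X_k$. The $r^nn!$ elements $L_1^{a_1}\cdots L_n^{a_n}T_w$, with
$0\le a_k<r$ and $w\in\Sym_n$, form an $R$--basis of $\HH$.
\end{Theorem}

In $\Aff$ the element $X_1$ commutes with $T_1X_1T_1=qX_2$ and with
$T_2,\dots,T_{n-1}$. Therefore $T_i\mapsto T_i$, $X_k\mapsto L_k$
identifies $\HH$ with the quotient of $\Aff$ by the two--sided ideal
generated by $(X_1-Q_1)\cdots(X_1-Q_r)$.

Since $qT_i^{-1}=T_i-q+1$, the middle relation of \eqref{relations} gives
\begin{equation}\label{commute}
 T_iX_i=X_{i+1}T_i-(q-1)X_{i+1},\qquad
 T_iX_{i+1}=X_iT_i+(q-1)X_{i+1}.
\end{equation}
Hence the monomials $X_1^{a_1}\cdots X_n^{a_n}T_w$, with $a_k\ge0$ and
$w\in\Sym_n$, span $\Aff$. They are a basis, because any finite set of
them is linearly independent by Theorem~\ref{basis}, applied to a long
enough list of parameters.

Let $\nu$ be a composition and let
$\Sym_\nu=\Sym_{\nu_1}\times\dots\times\Sym_{\nu_\kappa}\le\Sym_n$.
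Shifting indices identifies
$\Aff_\nu=\Aff(\nu_1)\otimes\dots\otimes\Aff(\nu_\kappa)$ with the
subalgebra of $\Aff$ spanned by the monomials with $w\in\Sym_\nu$. Let
$\DD_\nu$ consist of the shortest elements of the right cosets of
$\Sym_\nu$. Every $w\in\Sym_n$ factors uniquely as $w=w'd$ with
$w'\in\Sym_\nu$ and $d\in\DD_\nu$, and then $\ell(w)=\ell(w')+\ell(d)$ and
$T_w=T_{w'}T_d$. Consequently,
\begin{equation}\label{free}
 \Aff\text{ is a free left $\Aff_\nu$--module with basis }
 \{\,T_d\mid d\in\DD_\nu\,\}.
\end{equation}

For $1\le i<n$ define the \textsf{intertwiner}
\[
 \Phi_i=T_iX_i-X_iT_i=(X_{i+1}-X_i)T_i-(q-1)X_{i+1}.
\]
The next two lemmas are well known; we include their proofs.

\begin{Lemma}\label{intertwiner}
Suppose that $1\le i<n$ and $1\le k\le n$. Then
\[
 \Phi_iX_k=X_{(k)s_i}\Phi_i\qquad\text{and}\qquad
 \Phi_i^2=(X_i-qX_{i+1})(X_{i+1}-qX_i).
\]
\end{Lemma}

\begin{proof}
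Write $T,\Phi,X,Y$ for $T_i,\Phi_i,X_i,X_{i+1}$. By \eqref{commute},
\[
 \Phi X=(Y-X)\bigl(YT-(q-1)Y\bigr)-(q-1)XY=Y\Phi.
\]
Also $T$, and therefore $\Phi$, commutes with $X+Y$ and with $X_k$ for
$k\ne i,i+1$. This proves the first formula. Next,
$\Phi T=TXT-XT^2=q(Y-X)-(q-1)XT$, so
\begin{align*}
 \Phi^2&=\Phi\bigl((Y-X)T-(q-1)Y\bigr)=(X-Y)\Phi T-(q-1)X\Phi\\
       &=(q-1)^2XY-q(X-Y)^2=(X-qY)(Y-qX).\qedhere
\end{align*}
\end{proof}

\begin{Lemma}\label{roots}
Suppose that $1\le k\le n$. Then $g(L_k)=0$ for some $g\in R[t]$ which is
a product of factors, possibly repeated, of the form $t-q^aQ_j$ with
$|a|<k$.
\end{Lemma}

\begin{proof}
For $k=1$ this is a defining relation. Suppose that $g$ is such a
polynomial for $x=L_k$, where $k<n$, and let $y=L_{k+1}$. By
Lemma~\ref{intertwiner}, in $\HH$ we have
\[
 0=\Phi_k\,g(x)\,\Phi_k=g(y)(x-qy)(y-qx).
\]
In the commutative ring $R[x,y]$ the element $x-qy$ divides
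$g(qy)-g(x)=g(qy)$, and similarly $y-qx$ divides $g(q^{-1}y)$. So $y$ is a
root of $g(t)g(qt)g(q^{-1}t)$, which has the form required for $k+1$.
\end{proof}

\section{A basis of eigenvectors}

\emph{From now on $f_\Pi(q,\Q)$ is a unit of $R$.} Thus $q^aQ-q^bQ'$ is a
unit whenever $Q$ and $Q'$ belong to different parts of $\Pi$ and
$|a-b|<n$. This hypothesis enters only through the next lemma. For
$1\le i\le\nu_\alpha$ let $L_i^{(\alpha)}\in\HH_\nu$ be the element $L_i$
of the $\alpha$th tensor factor.

\begin{Lemma}\label{coprime}
Let $\nu$ and $\mu$ be compositions, and let
$x=L_i^{(\alpha)}\in\HH_\nu$ and $y=L_j^{(\beta)}\in\HH_\mu$ with
$\alpha\ne\beta$. Suppose that $c\in\mathbb Z$ and $i+j+|c|\le n+1$. Then
there exists $p\in R[t]$ such that $p(x)=1$ and $p(q^cy)=0$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{roots}, $x$ is a root of a product $g$ of factors $t-q^aQ$
with $Q\in\Q_\alpha$ and $|a|\le i-1$. Likewise $q^cy$ is a root of a
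product $h$ of factors $t-q^bQ'$ with $Q'\in\Q_\beta$ and
$|b|\le j-1+|c|$. As $|a-b|\le n-1$, the difference between any of these
factors of $g$ and any of these factors of $h$ is a unit. So no maximal
ideal of $R[t]$ contains both $g$ and $h$, and $g_1g+h_1h=1$ for some
$g_1,h_1\in R[t]$. Take $p=h_1h$.
\end{proof}

Let $W$ be the set of words $u=u_1\dots u_n$ in the letters
$1,\dots,\kappa$, on which $\Sym_n$ acts from the right by permuting
places. Its orbits are the sets $W_\nu$ of words in which each letter
$\alpha$ occurs $\nu_\alpha$ times. The weakly increasing word
$u^\nu\in W_\nu$ has stabilizer $\Sym_\nu$, so $d\mapsto u^\nu d$ is a
bijection from $\DD_\nu$ to $W_\nu$, and $|W_\nu|=N_\nu$.

For $u\in W_\nu$ define commuting elements $x_1(u),\dots,x_n(u)$ of
$\HH_\nu$ by
\[
 x_k(u)=L_i^{(\alpha)}\quad
 \text{if place $k$ holds the $i$th occurrence of $\alpha$ in $u$.}
\]
For example, $u=2122$ gives $L_1^{(2)},L_1^{(1)},L_2^{(2)},L_3^{(2)}$.
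Exchanging two adjacent unequal letters preserves the order of the
occurrences of each letter, so
\begin{equation}\label{swap}
 x_k(us_i)=x_{(k)s_i}(u)\qquad\text{whenever }u_i\ne u_{i+1}.
\end{equation}

\begin{Corollary}\label{separate}
Let $u\in W_\nu$.
\begin{enumerate}
\item[\rm(i)] If $u_k\ne u_l$ and $|c|\le1$, then $x_k(u)-q^cx_l(u)$ is a
unit of $\HH_\nu$.
\item[\rm(ii)] If $u'\in W$ and $u'\ne u$, then $p(x_k(u))=1$ and
$p(x_k(u'))=0$ for some $k$ and some $p\in R[t]$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(i) Write $x=x_k(u)=L_i^{(\alpha)}$ and $y=x_l(u)=L_j^{(\beta)}$. Then
$i+j\le\nu_\alpha+\nu_\beta\le n$, so Lemma~\ref{coprime} applies. In the
commutative ring $R[x,y]$ the element $x-q^cy$ divides $p(x)-p(q^cy)=1$.

(ii) Let $k$ be the first place where $u$ and $u'$ differ. Then
$x_k(u)=L_i^{(\alpha)}$ and $x_k(u')=L_j^{(\beta)}$ with $\alpha\ne\beta$.
Among the $k-1$ common initial letters, $i-1$ are equal to $\alpha$ and
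$j-1$ are equal to $\beta$. Hence $i+j\le k+1\le n+1$, and
Lemma~\ref{coprime} applies with $c=0$.
\end{proof}

\begin{Remark}
In (ii) the choice of $k$ matters. Take $R=\mathbb Q(q)$, $n=2$,
$\Q_1=(1)$ and $\Q_2=(q^2)$. Then $f_\Pi(q,\Q)\ne0$, but $L_2^{(1)}$ and
$L_2^{(2)}$ both have $q$ as an eigenvalue. So the words $11$ and $22$
cannot be separated at $k=2$.
\end{Remark}

The algebra $\HH_\nu$ is a quotient of $\Aff_\nu$; write $a\mapsto\bar a$
for the quotient map.

\begin{Definition}
For each composition $\nu$ let $V_\nu$ be the $(\HH_\nu,\Aff)$--bimodule
$\HH_\nu\otimes_{\Aff_\nu}\Aff$. An element $z\in V_\nu$ is a
\textsf{generator} if $z\Aff=V_\nu$. It has \textsf{weight} $u\in W_\nu$
if $zX_k=x_k(u)z$ for $1\le k\le n$.
\end{Definition}

If $z$ has weight $u$ then
$zP(X_1,\dots,X_n)=P(x_1(u),\dots,x_n(u))z$ for every polynomial $P$ over
$R$. The following result is the main step.

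\begin{Proposition}\label{eigenbasis}
The left $\HH_\nu$--module $V_\nu$ has a basis $\{\,v_u\mid u\in W_\nu\,\}$
in which each $v_u$ is a generator of weight $u$.
\end{Proposition}

\begin{proof}
Let $v=1\otimes1$. Then $va=\bar av$ for $a\in\Aff_\nu$, so $v$ is a
generator of weight $u^\nu$. By \eqref{free}, the elements $vT_d$ with
$d\in\DD_\nu$ form a left $\HH_\nu$--basis of $V_\nu$.

Suppose that $z$ is a generator of weight $u$ and that $u_i\ne u_{i+1}$.
Put $x=x_i(u)$ and $y=x_{i+1}(u)$. By Lemma~\ref{intertwiner} and
\eqref{swap}, $z\Phi_i$ has weight $us_i$. Moreover
$z\Phi_i^2=\varepsilon z$, where $\varepsilon=(x-qy)(y-qx)$ is a unit by
Corollary~\ref{separate}(i). Hence $z\Phi_i\Aff$ contains
$\varepsilon z\Aff=\varepsilon V_\nu=V_\nu$, so $z\Phi_i$ is again a
generator. Finally,
\begin{equation}\label{step}
 z\Phi_i=(y-x)\,zT_i-(q-1)y\,z,
\end{equation}
and $y-x$ is a unit by the same corollary.

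Now let $u\in W_\nu$ be arbitrary. Write $u=u^\nu d$ with $d\in\DD_\nu$,
choose a reduced expression $d=s_{i_1}\cdots s_{i_l}$ and set
\[
 v_u=v\,\Phi_{i_1}\cdots\Phi_{i_l}.
\]
When $s_{i_1},\dots,s_{i_l}$ are applied in turn to $u^\nu$, each one
exchanges two unequal letters; otherwise omitting it would give a shorter
element of $\Sym_\nu d$. So the previous paragraph applies at every step.
It shows that $v_u$ is a generator of weight $u$ and, by \eqref{step} and
induction, that
\[
 v_u\in\varepsilon_d\,vT_d+\sum_{\ell(w)<\ell(d)}\HH_\nu\,vT_w
\]
for some unit $\varepsilon_d$ of $\HH_\nu$. If $w=w'd'$ with
$w'\in\Sym_\nu$ and $d'\in\DD_\nu$, then $vT_w\in\HH_\nu\,vT_{d'}$ and
$\ell(d')\le\ell(w)$. Therefore, when $\DD_\nu$ is ordered by length, the
matrix expressing the $v_u$ in terms of the $vT_d$ is triangular with
units on the diagonal. Such a matrix is invertible, so the $v_u$ form a
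basis.
\end{proof}

\begin{Corollary}\label{cyclotomic}
The right action of $\Aff$ on $V_\nu$ factors through $\HH$.
\end{Corollary}

\begin{proof}
Let $u\in W_\nu$ and $\alpha=u_1$. Then $x_1(u)=L_1^{(\alpha)}$ is a root
of $\prod_{Q\in\Q_\alpha}(t-Q)$, so $v_u(X_1-Q_1)\cdots(X_1-Q_r)=0$. The
$v_u$ span $V_\nu$ as a left $\HH_\nu$--module, so this product annihilates
$V_\nu$.
\end{proof}

\section{The Morita equivalence}

Fix a basis as in Proposition~\ref{eigenbasis} for every $\nu$, so that
$v_u$ is defined for all $u\in W$. By Corollary~\ref{cyclotomic}, $V_\nu$
is an $(\HH_\nu,\HH)$--bimodule. For $h\in\HH$ let $\rho_\nu(h)$ be the
matrix over $\HH_\nu$, with rows and columns indexed by $W_\nu$, such that
$v_uh=\sum_{u'\in W_\nu}\rho_\nu(h)_{uu'}\,v_{u'}$. Together the maps
$\rho_\nu$ give a homomorphism of $R$--algebras
\[
 \rho\colon\HH\longrightarrow\bigoplus_\nu\Mat_{N_\nu}(\HH_\nu).
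\]

\begin{Proposition}\label{onto}
The homomorphism $\rho$ is surjective.
\end{Proposition}

\begin{proof}
Choose an element $z_u\in V_\nu$ for every $\nu$ and every $u\in W_\nu$.
We must find a single $h\in\HH$ such that $v_uh=z_u$ for all $u\in W$.

Fix $u\in W$. For each $u'\in W$ other than $u$,
Corollary~\ref{separate}(ii) provides an element $p(L_k)\in\HH$ which
fixes $v_u$ and annihilates $v_{u'}$. Let $e_u$ be the product of these
elements. Then $v_ue_u=v_u$, and $v_{u'}e_u=0$ for all $u'\ne u$ because
the factors commute. Since $v_u$ is a generator, $z_u=v_uh_u$ for some
$h_u\in\HH$. Now take $h=\sum_{u\in W}e_uh_u$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{matrix} and \ref{morita}]
Let $r_\alpha$ be the length of the list $\Q_\alpha$. By
Theorem~\ref{basis} and the multinomial theorem, the target of $\rho$ is a
free $R$--module of rank
\[
 \sum_\nu N_\nu^2\prod_{\alpha=1}^\kappa r_\alpha^{\nu_\alpha}\,\nu_\alpha!
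 =n!\sum_\nu N_\nu\,r_1^{\nu_1}\cdots r_\kappa^{\nu_\kappa}
 =n!\,r^n.
\]
So is $\HH$. Thus $\rho$ is given by a square matrix over $R$, and by
Proposition~\ref{onto} this matrix has a right inverse. Its determinant is
therefore a unit, and $\rho$ is an isomorphism. This proves
Theorem~\ref{matrix}, and Theorem~\ref{morita} follows.
\end{proof}

The proof also identifies the equivalence.

\begin{Corollary}
Parabolic induction,
$(M_\nu)_\nu\longmapsto\bigoplus_\nu M_\nu\otimes_{\Aff_\nu}\Aff$, is an
equivalence from the category of right $\bigoplus_\nu\HH_\nu$--modules to
the category of right $\HH$--modules. Moreover,
$\HH\cong\bigoplus_\nu V_\nu^{\oplus N_\nu}$ as right $\HH$--modules.
\end{Corollary}

\begin{proof}
Under $\rho$ the bimodule $V_\nu$ becomes the module of row vectors of
length $N_\nu$ over $\HH_\nu$. The algebra $\Mat_{N_\nu}(\HH_\nu)$ is the
direct sum of its $N_\nu$ rows, and the usual equivalence between
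$\HH_\nu$ and $\Mat_{N_\nu}(\HH_\nu)$ sends $M_\nu$ to
$M_\nu\otimes_{\HH_\nu}V_\nu\cong M_\nu\otimes_{\Aff_\nu}\Aff$.
\end{proof}

\end{document}
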